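# On the small-time behavior of Lévy processes under nonlinear normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a real Lévy process and $L$ a nonincreasing function with $L(0+)=\infty$. Without any further assumption on $X$ or $L$, we find all nondegenerate weak limits of $tL(|X_t|)$ as $t\to0$, with necessary and sufficient conditions for convergence. The limit is either exponential or a negative power of the modulus of a strictly stable variable. For $|X_t|^{-t}$ only Pareto laws occur, and this holds in every dimension. We then replace the factor $t$ by an arbitrary norming function. On the logarithmic scale, exactly three families of limits arise: Gumbel laws, laws of the log-modulus of a strictly stable variable, and stable laws.

## 1. Introduction

Let $(X_t)_{t\ge0}$ be a Lévy process in $\mathbb R^d$ with $X_0=0$, Lévy measure $\nu$ and $\mathbb Ee^{i\langle\xi,X_t\rangle}=e^{-t\Psi(\xi)}$. Put $\bar\nu(r)=\nu\{|x|>r\}$. We call $X$ *driftless* if it has bounded variation and is the sum of its jumps. Let $\mathcal P_\gamma$ be the Pareto law with tail $x^{-\gamma}$, $x\ge1$. Throughout, $\mathbf e$ is a standard exponential and $N$ a standard normal random variable (r.v.).

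Our point of departure is the main theorem of Bar-Lev, Löpker and Stadje [3], which built on [1, 2].

**Proposition 1.1** (see [3], Theorem 3.1). *Let $X$ be a driftless subordinator. Every nondegenerate weak limit of $X_t^{-t}$ as $t\to0$ is a Pareto law. The limit is $\mathcal P_\gamma$ if and only if $\bar\nu(r)\sim\gamma\log(1/r)$ as $r\to0$.*

It is also shown in [3] that $tL(X_t)$ has only exponential limits when $L$ is slowly varying. Kella and Löpker [10] obtained a functional form of Proposition 1.1. Maller and Schindler [12] proved functional and trimmed limit theorems for $t\bar\nu(X_t)$ when $\bar\nu$ is regularly or slowly varying, and asked about Lévy processes other than subordinators. For random walks, results of this kind go back to Darling [6], Watanabe [17] and Kasahara [9]. For subordinators, even the regular variation of $L$ can be deduced from the convergence. This is in substance the converse theorem of Darling and Kac [7] (see [4], Section 8.11), applied to first passage times.

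For two-sided processes, the domains of attraction at zero under linear norming are known [8, 11], as are the conditions under which the largest jump dominates [5]. They yield sufficient conditions for the convergence of $tL(|X_t|)$. Necessity is harder: there is no Laplace transform, large jumps can cancel, and $|X_t|$ does not record the sign.

In this paper we remove both the monotonicity of $X$ and the regularity of $L$. Theorem 3.1 characterizes the convergence of $tL(|X_t|)$ for every real Lévy process and every nonincreasing $L$ with $L(0+)=\infty$. For slowly varying $L$, which includes Proposition 1.1, it holds in $\mathbb R^d$. Theorem 5.1 allows an arbitrary norming function in place of $t$, and appears to be new even for subordinators. In both theorems the new content is the necessity of the conditions. We do not settle the case of general $L$ in dimension $d\ge2$; Example 4 shows that the answer changes there.

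Section 2 contains estimates and a compactness result for rescaled processes. The main theorem is proved in Section 3 and illustrated in Section 4. Section 5 treats arbitrary normings. Standard facts on regular variation (uniform convergence, Potter's bounds, asymptotic inverses) are taken from [4].

## 2. Preliminary results

Fix a continuous, compactly supported function $\chi$ with $\chi(x)=x$ for $|x|\le1$. For a Lévy process $Z$ with triplet $(\omega,\Sigma,\nu_Z)$ relative to $\chi$, put
$$k(Z)=\operatorname{tr}\Sigma+\int(1\wedge|x|^2)\,\nu_Z(dx),\qquad \|Z\|=|\omega|+k(Z).$$
Then $h(r)=\|X/r\|$ is a continuous variant of Pruitt's function [14].

**Proposition 2.1.** *Let $0<y<y'$. The constant $C$ below depends only on $d,y,y'$ and $\chi$.*

(a) $\sup_x\mathbb P(|Z_s-x|\le y)\le C(s\,k(Z))^{-1/2}$.

(b) $\mathbb P(|Z_s|>y')\le s\bar\nu_Z(y)+Cs^2\|Z\|^2$ *and* $\mathbb P(|Z_s|>y)\ge s\bar\nu_Z(y')-Cs^2\|Z\|^2$.

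(c) *If $\liminf_n\int_0^1\mathbb P(|Z^n_s|\le1)\,ds>0$, then $\|Z^n\|$ is bounded.*

(d) *If $h(r)=O(r^{-1/2})$ as $r\to0$, then $X$ is driftless.*

*Proof.* (a) For $d=1$ this is the concentration inequality for infinitely divisible laws ([13], Chapter III). In general, apply it to the coordinate with the largest $k$.

(b) Take a smooth $f$ with $1_{\{|x|\le y\}}\le f\le1_{\{|x|\le y'\}}$. The generator $\mathcal A$ of $Z$ commutes with derivatives and satisfies $\|\mathcal Ag\|_\infty\le C\|Z\|\|g\|_{C^2}$. Two applications of Dynkin's formula give $|\mathbb Ef(Z_s)-1-s\mathcal Af(0)|\le Cs^2\|Z\|^2$. Finally, $\mathcal Af(0)=-\int(1-f)\,d\nu_Z$.

(c) By (a), $k(Z^n)$ is bounded. Write $Z^n_s=\omega_n's+U^n_s+J^n_s$, where $J^n$ collects the jumps larger than $1$ and $U^n$ is a martingale. Then $\omega'_n-\omega_n$ is bounded. On each interval of constancy of $J^n$ in $[0,1]$, the process spends time at most $2(1+\sup_{s\le1}|U_s^n|)/|\omega'_n|$ in the unit ball. By independence and Doob's inequality, the integral in (c) is $O(1/|\omega'_n|)$. So $\omega_n$ is bounded.

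(d) Both $r^{-2}\operatorname{tr}\Sigma$ and $\bar\nu(r)$ are at most $h(r)$. Hence $X_t=ct+\sum_{s\le t}\Delta X_s$ with an absolutely convergent sum. The linear coefficient of $X/r$ is $c/r+\int\chi(x/r)\nu(dx)$, and the integral is $o(1/r)$ by dominated convergence. Thus $c=0$. ∎

For the rest of this section let $d=1$. Encode $Z$ by $\omega$ and the finite measure $\Lambda=\Sigma\delta_0+(1\wedge x^2)\nu_Z(dx)$ on the one-point compactification $\mathbb R\cup\{\infty\}$. We write $Z^n\Rightarrow(A,q)$ if $(\omega_n,\Lambda_n)$ converges weakly to $(\omega,\Lambda)$, where $q=\Lambda\{\infty\}$ and $A$ is the Lévy process encoded by $(\omega,\Lambda|_{\mathbb R})$. If $\|Z^n\|$ is bounded, this holds along a subsequence. Let $\pi_s$ be the law of $A_s$, and put
$$\ell(y)=q+\bar\nu_A(y).$$

Jumps that escape to infinity may cancel each other, so the limit of $Z^n$ need not be $A$ killed at rate $q$. The measures $\tau_j$ below account for this.

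**Proposition 2.2.** *Let $Z^n\Rightarrow(A,q)$. Along a subsequence, for all $s>0$, the law of $Z_s^n$ converges vaguely to*
$$\mu_s=\pi_s*\rho_s,\qquad \rho_s=e^{-qs}\sum_{j\ge0}\frac{s^j}{j!}\tau_j,$$
*where $\tau_0=\delta_0$, $\tau_1=0$ and $\tau_j(\mathbb R)\le q^j$. With $F(s,y)=\mu_s[-y,y]$, the following hold.*

(P1) *$\mu_s\ge e^{-qs}\pi_s$ and $\mu_{s+s'}\ge\mu_s*\mu_{s'}$. The function $e^{qs}\mu_s(\mathbb R)$ is nondecreasing. If $q=0$ then $\mu_s=\pi_s$, and if $q>0$ then $\mu_s(\mathbb R)<1$.*

(P2) *At continuity points $y$ of $\ell$, $(1-F(s,y))/s\to\ell(y)$ as $s\to0$, and $\mathbb P(|Z^n_{s_n}|>y)/s_n\to\ell(y)$ whenever $s_n\to0$.*

(P3) *If $k(A)>0$, then $\sup_x\mu_s[x,x+y]/\mu_s(\mathbb R)\to0$ as $s\to\infty$, for each $y$.*

(P4) *If $z\in\operatorname{supp}\nu_A$, then $z+\operatorname{supp}\mu_s\subset\operatorname{supp}\mu_s$.*

*Proof.* Choose $R_n\to\infty$ so slowly that $\Lambda_n\{|x|>R_n\}\to q$. Remove from $Z^n$ the jumps larger than $R_n$. The remainder converges in law to $A$ by the usual criterion ([15], Theorem 8.7). The removed part is an independent compound Poisson process. Let $\tau_j$ be subsequential vague limits of the convolution powers of its Lévy measure. This gives the formula for $\mu_s$.

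Property (P1) follows from this formula and from lower semicontinuity under vague limits. Properties (P2) and (P3) follow from Proposition 2.1(b) and (a). For (P4), let $0<\nu_A(D)<\infty$, let $\vartheta=\nu_A(\cdot\cap D)/\nu_A(D)$, and let $K_s$ count the jumps of $A$ in $D$ up to time $s$. Conditioning on $K_s$ gives
$$\vartheta*\pi_s(I)=\mathbb E[K_s;\,A_s\in I]/\mathbb EK_s. \tag{2.1}$$
Hence $\vartheta*\mu_s\ll\mu_s$. Now take for $D$ small neighborhoods of $z\neq0$. ∎

**Proposition 2.3.** *In the setting of Proposition 2.2, suppose that*
$$\mathbb P(V<m(y)-\beta(s))\le F(s,y)\le\mathbb P(V\le m(y)-\beta(s)),\qquad s,y>0, \tag{2.2}$$
*for real functions $m,\beta$, with $m$ nondecreasing, and a nondegenerate r.v. $V$ in $(-\infty,\infty]$. Then either all $\pi_s$ are atomless, or $A$ is compound Poisson (possibly zero). Moreover, $F(s,y)$ is continuous in $s$.*

*Proof.* If some $\pi_s$ has an atom, then $A$ is a compound Poisson process plus a drift $cs$ ([15], Theorem 27.4). Thus $\mu_s\{cs\}\ge e^{-Ks}$ for a constant $K$. Suppose $c\ne0$. Whenever $m$ is continuous at $|c|s$, (2.2) shows that $V$ has an atom of mass at least $e^{-Ks}$. Letting $s\to0$ makes $V$ degenerate. So $c=0$.

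In the atomless case, $\mu_s$ is atomless and weakly continuous in $s$. In the compound Poisson case, it is continuous in total variation. ∎

The next result is a ratio limit theorem of the kind proved by Stone [16] for random walks.

**Proposition 2.4.** *Suppose that $\nu_A$ is not carried by any lattice $z\mathbb Z$, and that $\log\pi_s[-y,y]=o(s)$ as $s\to\infty$ for each $y>0$. Then $\pi_s[-y,y]/\pi_s[-y',y']\to y/y'$ as $s\to\infty$.*

*Proof.* Let $I^\varepsilon$ be the $\varepsilon$-neighborhood of $I$. Call $z$ *good* if for each $\varepsilon>0$ there are $C,c>0$ such that
$$\pi_s(I+z)\le(1+\varepsilon)\pi_s(I^\varepsilon)+Ce^{-cs}$$
for all intervals $I$ and all $s\geq1$. The good numbers form a closed additive semigroup.

Let $z\in\operatorname{supp}\nu_A$, $0<\varepsilon<|z|$ and $D=(z-\varepsilon,z+\varepsilon)$. By (2.1) and the exponential concentration of $K_s$,
$$|\vartheta*\pi_s(I)-\pi_s(I)|\le\varepsilon\pi_s(I)+Ce^{-cs}.$$
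Also $\pi_s(I-z)\le\vartheta*\pi_s(I^\varepsilon)$ and $\vartheta*\pi_s(I+z)\le\pi_s(I^\varepsilon)$. So $z$ and $-z$ are good, and therefore every real number is good.

Cut $[-y,y]$ into $j$ equal pieces and $[-y',y']$ into $j'$ equal pieces, where $y/j<y'/j'$. Comparing each piece of the first interval with each piece of the second gives
$$j'\pi_s[-y,y]\le j(1+\varepsilon)\pi_s[-y',y']+Ce^{-cs}.$$
The last term is negligible by assumption, so the upper limit of the ratio is at most $y/y'$. Now interchange $y$ and $y'$. ∎

Finally, let $f$ be real and nondecreasing near $+\infty$. Call $(a,\Delta)\in[0,\infty)^2$ an *increment* of $f$ if, for every $\varepsilon>0$ and all large $x$,
$$f(x+a-\varepsilon)-f(x)-\varepsilon\le\Delta\le f(x+a+\varepsilon)-f(x)+\varepsilon. \tag{2.3}$$

**Proposition 2.5.** *If $f$ has an increment with $a>0$, then $f(x)/x$ tends to a finite limit $\kappa$, and every increment satisfies $\Delta=\kappa a$. If there are increments with arbitrarily small $a>0$, then $f(x+c)-f(x)\to\kappa c$ for all real $c$.*

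*Proof.* Sum the two inequalities in (2.3) along progressions with steps $a-\varepsilon$ and $a+\varepsilon$, use monotonicity, and let $\varepsilon\to0$. For the last assertion, then let $a\to0$. ∎

## 3. Small-time behavior of Lévy processes

### 3.1. The main result

Let $L:(0,\infty)\to\mathbb R$ be nonincreasing with $L(0+)=\infty$, and put $L(0)=\infty$.

**Theorem 3.1.** *Let $X$ be a real Lévy process and let $W$ be a finite r.v. that is not concentrated at one point. Then*
$$tL(|X_t|)\xrightarrow{d}W\qquad\text{as }t\to0 \tag{3.1}$$
*if and only if one of the following holds.*

(C1) *$L$ is slowly varying at zero, $X$ is driftless, $\bar\nu(r)/L(r)\to\gamma\in(0,\infty)$ as $r\to0$, and $W\overset d=\mathbf e/\gamma$.*

(C2) *$L$ is regularly varying at zero with index $-\alpha$, where $0<\alpha\le2$, and $\Psi(1/r)/L(r)\to\zeta$ as $r\to0$, where $\operatorname{Re}\zeta>0$. Moreover $W\overset d=|S|^{-\alpha}$, where $S$ is strictly stable with $\mathbb Ee^{i\xi S}=e^{-\zeta\xi^\alpha}$ for $\xi>0$.*

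*If $L$ is slowly varying at zero, then (3.1) is equivalent to (C1) for Lévy processes in $\mathbb R^d$, for every $d$.*

*Proof.* Since $X_t\to0$ in probability, we may assume $L\ge1$. For all $t,y>0$,
$$\{tL(|X_t|)>tL(y)\}\subset\{|X_t|\le y\}\subset\{tL(|X_t|)\ge tL(y)\}. \tag{3.2}$$

Suppose for the moment that (3.1) holds, and put $G(u)=\mathbb P(W>u)$. Then $W\ge0$ and $G(0)>0$. If $t_n\to0$ and $t_nL(y_n)\to u\in(0,\infty]$, then by (3.2)
$$G(u)\le\liminf\mathbb P(|X_{t_n}|\le y_n)\le\limsup\mathbb P(|X_{t_n}|\le y_n)\le G(u-). \tag{3.3}$$
For a sequence $r_n\to0$ put
$$Z^n_s=X_{s/L(r_n)}/r_n,\qquad\text{so that}\quad\|Z^n\|=h(r_n)/L(r_n).$$
By (3.3), $\liminf\mathbb P(|Z^n_s|\le1)\ge G(s)$. Fatou's lemma and Proposition 2.1(c) now show that (3.1) implies
$$h(r)=O(L(r))\qquad\text{as }r\to0. \tag{3.4}$$

**Slowly varying $L$, any dimension.** Assume (3.1). By (3.4) and Proposition 2.1(d), $X$ is driftless. If $s$ is a continuity point of $G$, then (3.3) gives $\mathbb P(|Z^n_s|>y)\to1-G(s)$ for all $y>0$. By Proposition 2.1(b),
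$$\limsup_{r\to0}\big|s\bar\nu(r)/L(r)-(1-G(s))\big|\le Cs^2 .$$
Letting $s\to0$ shows that $\bar\nu/L$ has a limit $\gamma\in[0,\infty)$.

Now assume only that $X$ is driftless and $\bar\nu/L\to\gamma\in[0,\infty)$. We claim that
$$\mathbb P(|X_t|\le r)\to e^{-\gamma u}\qquad\text{if }t,r\to0\text{ and }tL(r)\to u\in(0,\infty). \tag{3.5}$$
Consider the jumps up to time $t$. Those of size at most $r$ have expected total size $tr\int_0^1(\bar\nu(rv)-\bar\nu(r))\,dv$, which is $o(r)$ by Potter's bounds. With probability tending to $e^{-\gamma u}$ there are no others.

With probability tending to one, no jump has size in $(r,3r]$. The expected number of pairs of jumps with $r<|x|\le|x'|\le3|x|$ is at most
$$t\bar\nu(r)\cdot t\sup_{v\ge r}\big(\bar\nu(v/2)-\bar\nu(3v)\big)\to0 .$$
So, outside an event of vanishing probability, if there are jumps larger than $r$, their sum has norm at least half that of the largest one, hence at least $3r/2$. This proves (3.5).

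For each $u>0$ there is $r_t\to0$ with $tL(r_t)\to u$. By (3.2) and (3.5), $\mathbb P(tL(|X_t|)>u)\to e^{-\gamma u}$. Thus (C1) implies (3.1). Conversely, under (3.1) the finiteness of $W$ excludes $\gamma=0$, so (C1) holds.

**(C2) ⇒ (3.1).** Choose $r_t\to0$ with $tL(r_t)\to1$. Then $t\Psi(\xi/r_t)\to\zeta\xi^\alpha$ for $\xi>0$, so $X_t/r_t\xrightarrow dS$. Also $tL(r_ty)\to y^{-\alpha}$ locally uniformly on $(0,\infty)$, and $S\neq0$ a.s.

**(3.1) ⇒ (C1) or (C2).** We use five steps.

*Step 1: an exact identity in the limit.* By (3.4) and Proposition 2.1(b), $\mathbb P(|Z^n_s|\le1/2)\ge1/2$ for some $s>0$ and all $n$. By (3.3), therefore, $L(r/2)=O(L(r))$.

Hence every sequence $r_n\to0$ has a subsequence along which Proposition 2.2 applies and $L(r_ny)/L(r_n)$ converges in $(0,\infty)$ for all $y>0$. Let $\lambda$ be the right-continuous version of this limit. Applying (3.3) at points $y'\downarrow y$ gives
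$$G(s\lambda(y))\le F(s,y)\le G(s\lambda(y)-).$$
This is (2.2) with $V=-\log W$, $m=-\log\lambda$ and $\beta=\log$. So $F$ is continuous in $s$. It follows that $G$ is continuous on $(0,\infty)$ and
$$F(s,y)=G(s\lambda(y)),\qquad s,y>0. \tag{3.6}$$
By (P2), $G(0)=1$, the limit $\gamma=\lim_{u\to0}(1-G(u))/u$ exists and is finite, and $\ell=\gamma\lambda$.

Steps 2–4 prove the following.

> **Claim.** If $\lambda$ is not constant, then $q=0$ and $\lambda(y)=\lambda(1)y^{-\alpha}$, where $\alpha>0$ depends only on the law of $W$.

*Step 2: the case $\gamma=0$.* Here $q=0$ and $A$ is a Brownian motion with drift $\omega$ and variance $\Sigma$. If $\Sigma=0$, Proposition 2.3 gives $A=0$ and so $G\equiv1$, which is impossible. If $\omega\ne0$, then $\log G(s\lambda(y))\sim-s\omega^2/(2\Sigma)$ as $s\to\infty$ for every $y$, which forces $\lambda$ to be constant. So $\omega=0$, and (3.6) gives $\lambda(y)=\lambda(1)y^{-2}$ and $\log G(u)/\log u\to-1/2$ as $u\to\infty$.

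In Steps 3 and 4 we have $\gamma>0$. Multiplying $L$ and $W$ by $\gamma$, we may assume $\lambda=\ell$. Since $\lambda$ is not constant, $\nu_A\ne0$. Note that $\mu_s(\mathbb R)=G(sq)$.

*Step 3: the one-sided case.* Suppose that all $\mu_s$ are carried by $[0,\infty)$; the negative half-line is symmetric. Then $A$ is a subordinator, with Laplace exponent $\Phi$, say. Since $\pi_s\to\delta_0$ as $s\to0$, all $\tau_j$ are carried by $[0,\infty)$ as well.

If $q>0$, then $e^uG(u)$ is nondecreasing by (P1). Hence
$$e^{-s\bar\nu_A(y)}\le\frac{G(s\ell(y))}{G(sq)}=\frac{F(s,y)}{\mu_s(\mathbb R)}\le\mathbb P(A_s\le y)\le e^{y-s\Phi(1)} .$$
This fails for large $s$ once $y$ is so large that $\bar\nu_A(y)<\Phi(1)$. So $q=0$.

We now use the moment argument of Darling and Kac [7]. By (3.6), $e^{-s\Phi(\theta)}=\mathbb EG(s\ell(\mathbf e/\theta))$. Integrating against $s^{p-1}ds$ gives
$$\mathbb E\Big(\frac{\Phi(\theta)}{\ell(\mathbf e/\theta)}\Big)^p=\frac{\Gamma(1+p)}{\mathbb EW^p}\in(0,\infty)\qquad\text{for all real }p>0 .$$
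So the law of $\Phi(\theta)/\ell(\mathbf e/\theta)$ does not depend on $\theta$. This variable is a nondecreasing right-continuous function of $\mathbf e$. Therefore $\ell(x/\theta)/\Phi(\theta)=\ell(x)/\Phi(1)$ for all $x,\theta>0$, and the monotone function $\ell$ is a multiple of $y^{-\alpha}$ with $\alpha>0$. It follows that $\mathbb EW^p=C^p\,\Gamma(1+p)/\Gamma(1+\alpha p)$.

*Step 4: the two-sided case.* Otherwise there are $s_\pm>0$ and $0<a<y_0$ with $\mu_{s_+}[a,y_0]>0$ and $\mu_{s_-}[-y_0,-a]>0$.

Fix $y>y_0$ and let $J=\lceil y/a\rceil$. From any point of $[-y,y]$, steps taken from the appropriate one of these two intervals lead into $[-y_0,y_0]$ after at most $J$ steps. By (P1), and since $F$ is nonincreasing in $s$ by (3.6), there is $\eta>0$ such that for all $s$
$$\eta F(s,y)\le\sum_{j=0}^J\big(F(s+js_+,y_0)+F(s+js_-,y_0)\big)\le2(J+1)F(s,y_0).$$
By (P3), $\ell$ is not constant on $[y_0,\infty)$. Choosing $y$ with $\ell(y)<\ell(y_0)$, we obtain constants $b>1$ and $C$ with
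$$G(u)\le C\,G(bu)\qquad\text{for all }u>0. \tag{3.7}$$
If $q>0$, iterating (3.7) gives $\mu_s(\mathbb R)=G(sq)\le C'F(s,y_0)$, contrary to (P3). So $q=0$. Also, (3.7) bounds $G$ from below by a power of $u$ as $u\to\infty$.

Suppose that $\nu_A$ is carried by a lattice $z\mathbb Z$, $z>0$. Let $y_1$ be the first jump point of $\ell$, and let $\ell_0=\ell(0+)$. Then $\mathbb P(A_s=0)=G(s\ell_0)>0$, so $A$ is compound Poisson by Proposition 2.3. Consequently $G$ extends to an entire function $\sum g_nu^n/n!$. With $\Psi_A$ the exponent of $A$, (3.6) gives
$$1-\operatorname{Re}e^{-s\Psi_A(\xi)}=\sum_{y\in z\mathbb N}(1-\cos\xi y)\big[G(s\ell(y))-G(s\ell(y-))\big].$$
Comparing the coefficients of $s^n$, we find as $n\to\infty$
$$|\operatorname{Re}(\Psi_A(\xi)^n)|=|g_n|\sum_{y\in z\mathbb N}(1-\cos\xi y)\big[\ell(y-)^n-\ell(y)^n\big]=|g_n|\,\ell_0^n\,\big(1-\cos\xi y_1+o(1)\big).$$
For every complex $w$ we have $\limsup|\operatorname{Re}(w^n)|^{1/n}=|w|$. So $|\Psi_A|$ is constant on $(0,2\pi/y_1)$. As $\Psi_A(0+)=0$, this forces $A=0$, a contradiction.

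Proposition 2.4 therefore applies, and $G(s\ell(y))/G(s\ell(y'))\to y/y'$ as $s\to\infty$. Apply Proposition 2.5 to $f(x)=-\log G(e^x)$. It gives $\ell(y)=\ell(1)y^{-\alpha}$, where $\log G(u)/\log u\to-1/\alpha$.

In Steps 2 and 4, $W$ has a power tail, which determines $\alpha$. In Step 3, all moments of $W$ are finite, and their growth determines $\alpha$. The Claim is proved.

*Step 5: conclusion.* Every sequence $r_n\to0$ has a subsequence along which $L(r_ny)/L(r_n)$ tends locally uniformly to $1$ or to $y^{-\alpha}$. So $\theta(r)=\log_2(L(r)/L(2r))$ has at most the two limit points $0$ and $\alpha$, while $\sup_{1\le y\le2}|\theta(ry)-\theta(r)|\to0$. Hence $\theta(r)$ converges, and $L$ is regularly varying. If the index is zero, (C1) holds by the first part of the proof.

If the index is $-\alpha<0$, every subsequential limit has $q=0$. By (3.6), $|A_s|\overset d=(s/W)^{1/\alpha}$, and this law is atomless. The number $\zeta=\Psi_A(1)=\lim\Psi(1/r_n)/L(r_n)$ thus has positive real part and satisfies
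$$\operatorname{Re}e^{-s\zeta}=\mathbb E\cos\big((s/W)^{1/\alpha}\big),\qquad s>0 .$$
This determines $\zeta$ up to conjugation. Since the argument of $\Psi(1/r)$ is continuous for small $r$, the ratio $\Psi(1/r)/L(r)$ converges. Finally, $\alpha\le2$ because $\Psi(\xi)=O(\xi^2)$ as $\xi\to\infty$. The law of $W$ is identified by the implication (C2) ⇒ (3.1). ∎

Taking $L=-\log$ extends Proposition 1.1 to all Lévy processes.

**Corollary 3.2.** *Let $X$ be a Lévy process in $\mathbb R^d$. Then $|X_t|^{-t}$ has a finite nondegenerate weak limit as $t\to0$ if and only if $X$ is driftless and $\bar\nu(r)\sim\gamma\log(1/r)$ for some $\gamma\in(0,\infty)$. The limit is then $\mathcal P_\gamma$.*

*Proof.* Since $X_t\to0$ in probability, any limit is carried by $[1,\infty)$. Take logarithms and apply Theorem 3.1. ∎

**Remark 1.** In Corollary 3.2, bounded variation and the absence of drift are conclusions. No symmetry or balance condition on the jumps is needed.

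**Remark 2.** Condition (C2) implies that $X$ is attracted at zero to a strictly stable law. See [8] for descriptions of these domains of attraction in terms of the Lévy triplet.

## 4. Applications

For subordinators, [3] gives two more criteria for convergence to $\mathcal P_\gamma$: that the Laplace exponent is asymptotic to $\gamma\log s$, and that $\log\mathbb P(X_1\le x)/\log x\to\gamma$. The first two examples show that their obvious analogues fail for two-sided processes.

**Example 1** (Bilateral gamma processes). Let $X$ be the difference of independent gamma processes with shape parameters $\gamma_+$ and $\gamma_-$. By Corollary 3.2, $|X_t|^{-t}\xrightarrow d\mathcal P_{\gamma_++\gamma_-}$. If $\gamma_\pm>1$, then $X_1$ has a continuous density that is positive at zero. So $\log\mathbb P(|X_1|\le x)/\log x$ tends to $1$, and not to $\gamma_++\gamma_-$.

**Example 2** (Dyadic jumps). Let $X$ be driftless with $\nu=\sum_{j\ge1}(\delta_{2^{-j}}+\delta_{-2^{-j}})$. Then $|X_t|^{-t}\xrightarrow d\mathcal P_{2/\log2}$. However, $\Psi(2\pi2^n)$ does not depend on $n$, so $\Psi(\xi)/\log\xi$ has no positive limit.

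**Example 3** (Other powers). Let $p>0$ and $L(x)=(\log^+(1/x))^p$. In any dimension, $|X_t|^{-t^{1/p}}$ has a finite nondegenerate limit if and only if $X$ is driftless and $\bar\nu(r)\sim\gamma(\log(1/r))^p$ for some $\gamma\in(0,\infty)$. The limit is $\exp((\mathbf e/\gamma)^{1/p})$.

**Example 4** (A spiral). Identify $\mathbb R^2$ with $\mathbb C$. Let $X$ be driftless, with $\nu$ the image of $v^{-3/2}dv$ on $(0,\infty)$ under $v\mapsto v^{1+i}$. Then $X_t\overset d=t^{2+2i}X_1$, so the law of $t|X_t|^{-1/2}$ does not depend on $t$. But $X_1$ is not rotation invariant, so $X_t/r_t$ has no nonzero weak limit for any $r_t>0$. In the plane, therefore, (3.1) with regularly varying $L$ does not imply attraction to a stable law.

## 5. A generalization

We now replace the factor $t$ by an arbitrary positive function $a(t)$. For positive $L$ and $W$, put $M=-\log L$, $b=\log a$ and $V=-\log W$. The convergence $a(t)L(|X_t|)\xrightarrow dW$ then becomes
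$$M(|X_t|)-b(t)\xrightarrow dV\qquad\text{as }t\to0. \tag{5.1}$$
Here $M:(0,\infty)\to\mathbb R$ is nondecreasing and $M(0)=M(0+)$. No regularity of $b$ is assumed, not even measurability. We say that $V$ is *of the type of* $U$ if $V\overset d=\kappa U+c$ with $\kappa>0$.

**Theorem 5.1.** *Let $X$ be a real Lévy process and let $V$ be a real r.v. that is not concentrated at one point. There exist $M$ and $b$ satisfying (5.1) if and only if one of the following holds.*

(T1) *$X$ is driftless, $\bar\nu$ is unbounded and slowly varying at zero, and $V$ is of the Gumbel type $-\log\mathbf e$.*

(T2) *$X_t/r_t\xrightarrow dS$ for some $r_t>0$ and a nondegenerate strictly stable $S$, and $V$ is of the type of $\log|S|$.*

(T3) *After possibly replacing $X$ by $-X$, we have $(X_t-c_t)/r_t\xrightarrow dS$ for a nondegenerate stable $S$ and some $c_t,r_t>0$ with $c_t/r_t\to\infty$, and $V$ is of the type of $S$.*

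*Proof.* **Sufficiency.** Under (T1), apply Theorem 3.1 with $L=\bar\nu\vee1$. Under (T2), take $M=\log$.

Under (T3), by convergence of types we may take $c_t$ and $r_t$ measurable. They are then regularly varying, with indices $1$ and $1/\alpha$, where $\alpha$ is the index of $S$. Using an asymptotic inverse of $c$, choose a regularly varying $w$ with $w(c_t)\sim r_t$. Put $M(y)=-\int_{y\wedge y_0}^{y_0}dv/w(v)$ for a small $y_0$. Then $M(c_t+r_tx)-M(c_t)\to x$ locally uniformly, and (5.1) holds with $b(t)=M(c_t)$ and limit $S$.

**Necessity.** Assume (5.1). The process $X$ is not compound Poisson plus drift, since $X_t$ would then be deterministic with probability tending to one. So each $X_t$ is atomless, and $h(r)\to\infty$ as $r\to0$.

Let $T$ be the left-continuous quantile function of $V$, and put $\varphi(x)=T(1-e^{-x})$. As in (3.3), if $t_n\to0$ and $\mathbb P(|X_{t_n}|\le y_n)\to p\in(0,1)$, then
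$$\text{all limit points of }M(y_n)-b(t_n)\text{ lie in }[T(p),T(p+)]. \tag{5.2}$$

Put $Z^{(r)}_s=X_{s/h(r)}/r$, so that $\|Z^{(r)}\|=1$. Let $\mathcal L$ be the set of limit points $(A,q)$ of $Z^{(r)}$ as $r\to0$. It is the limit set of a continuous curve in a compact metrizable space, so it is nonempty, compact and connected. Call $(A,q)$ a *drift* if $q=0$ and $A_s=\pm s$.

Replacing $r_n$ by $r_ny$ shows that, along with $(A,q)$, the set $\mathcal L$ contains $(A/y,q)$, run at the speed that restores total size one. Letting $y\to0$, respectively $y\to\infty$, gives two facts.

- If $A$ has a Gaussian component, then $\mathcal L$ contains $(B,0)$, where $B$ is standard Brownian motion.
- If $q=0$ and $A$ is a Brownian motion with nonzero drift, then $\mathcal L$ contains a drift.

*Step 1: if $\mathcal L$ contains a drift, then $V$ is stable; if $\mathcal L$ is a single drift, then (T3) holds.*

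Up to a change of sign, we have $t_n\to0$ and $X_{t_n}/r_n\to1$ in probability. Let $y_t(p)$ be the $p$-quantile of $X_t$. Fix $p_1<p_2$ with $T(p_1+)<T(p_2)$, and put
$$c_n=y_{t_n}(p_1),\qquad w_n=y_{t_n}(p_2)-c_n .$$
Then $c_n\sim r_n$ and $0<w_n=o(r_n)$.

Consider $Z^n_s=X_{st_n}/w_n$. By Proposition 2.1(a), $k(Z^n)$ is bounded. Since $Z^n_1\to\infty$ in probability, Proposition 2.2 shows that the linear coefficients satisfy $|\omega_n|\to\infty$. Hence, for real $x$ and $t_n(x)=t_n(1+x/\omega_n)$,
$$(X_{t_n(x)}-X_{t_n})/w_n\to x\qquad\text{in probability}.$$
Thus a small change of time acts as a translation.

Pass to a subsequence along which $u_n(p)=(y_{t_n}(p)-c_n)/w_n\to u(p)\in[-\infty,\infty]$ for all $p$. Put $M_n(v)=M(c_n+w_nv)-b(t_n)$. By (5.2), $M_n(u_n(p))$ is bounded for each $p$. In particular, $M_n(0)$ and $M_n(1)$ are bounded.

Call $p$ *regular* if $u(p)$ is finite and both $u$ and $T$ are continuous at $p$. Then $y_{t_n(x)}(p)=c_n+w_n(x+u(p)+o(1))$. For regular $p<p'$ and every $x$, (5.2) at the times $t_n(x)$ gives
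$$M_n(x+u(p')+o(1))-M_n(x+u(p)+o(1))\to T(p')-T(p). \tag{5.3}$$
There are regular $p<p'$ in $(p_1,p_2)$ with $T(p)<T(p')$. For them $u(p)<u(p')$, since otherwise (5.3), used at many points $x$, would give $M_n(1)-M_n(0)\to\infty$.

Now (5.3) shows that $M_n$ is bounded at every point, and that a subsequential limit $m$ satisfies $m(\pm\infty)=\pm\infty$. It follows that $u$ is finite on $(0,1)$. For all regular $p<p'$, the pair $(u(p')-u(p),\,T(p')-T(p))$ is an increment of $m$. By Proposition 2.5, $T=\kappa u+c$ off a countable set, with $\kappa>0$. So along the subsequence, $(X_{t_n}-c_n)/w_n$ converges to a r.v. of the type of $V$.

The same argument applies to the times $jt_n$, for each $j\in\mathbb N$. By convergence of types, a sum of $j$ independent copies of $V$ is of the type of $V$. So $V$ is stable. Then $T$ is continuous, and the limit above is always $(V-T(p_1))/(T(p_2)-T(p_1))$. If $\mathcal L$ is a single drift, the argument applies to every sequence $t_n\to0$, with $r_n$ chosen so that $t_nh(r_n)=1$. This gives (T3).

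*Step 2: a relation for the other limit points.* Let $Z^{(r_n)}\Rightarrow(A,q)$, not a drift, and put $t_n=1/h(r_n)$. Use the notation of Proposition 2.2.

We have $F(s,y)<1$ for all $s,y$: either $q>0$, or $A_s$ is nondegenerate and infinitely divisible, hence unbounded. Also $F(s,y-)>0$ if $s$ is small for given $y$, or if $y$ is large for given $s$. For such pairs, $M(r_ny)-b(st_n)$ is bounded by tightness. Consequently, $M(r_ny)-b(t_n)$ is bounded for each $y$, and $b(st_n)-b(t_n)$ is bounded for each $s$.

Let $m$ be the right-continuous version of a subsequential limit of the first sequence. Let $\beta(s)$ be a limit point of the second along that subsequence. As in Step 1 of Theorem 3.1, relation (2.2) holds. So Proposition 2.3 applies, and
$$T(F(s,y))\le m(y)-\beta(s)\le T(F(s,y)+)\qquad\text{whenever }F(s,y)>0. \tag{5.4}$$

Let $y<y'$ be continuity points of $\ell$ with $\ell(y')>0$. By (P2), $-\log(1-F(s,y))=-\log(s\ell(y))+o(1)$ as $s\to0$, and likewise for $y'$. Subtracting the relations (5.4) at $y$ and $y'$ shows that
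$$\big(\log(\ell(y)/\ell(y')),\ m(y')-m(y)\big)\ \text{ is an increment of }\varphi. \tag{5.5}$$
If $\ell(y')=0<\ell(y)$, the same argument gives the left inequality in (2.3), with $f=\varphi$ and $\Delta=m(y')-m(y)$, for every $a$.

*Step 3: if $(A,q)\in\mathcal L$ and $A$ has a Gaussian component, then $(A,q)=(B,0)$ and $V$ is of the type of $\log|N|$.*

We know that $(B,0)\in\mathcal L$. For this element, (5.4) reads
$$m(u\sqrt s)-\beta(s)=T(\mathbb P(|N|\le u))$$
for all $s$ and all $u$ outside a countable set. Proposition 2.5, applied to $m(e^x)$, shows that the right side equals $\kappa\log u+c$. So $V\overset d=\kappa\log|N|+c$ with $\kappa>0$, and
$$\varphi(x)=\tfrac\kappa2\log x+c'+o(1)\qquad\text{as }x\to\infty. \tag{5.6}$$

Return to $(A,q)$, and suppose $\ell\not\equiv0$. By (5.5) and (5.6), $m(y)=m(y')$ for some $y<y'$. Since $V$ is atomless, (2.2) gives $F(s,y)=F(s,y')$. This is impossible, because $\mu_s$ has a strictly positive density. So $q=0$ and $A$ is a Brownian motion with drift. The drift is zero by Step 1, since $\log|N|$ has finite variance and is not normal, hence is not stable.

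*Step 4: if some $(A,q)\in\mathcal L$ has $\nu_A\ne0$, then there is $\kappa\in(0,\infty)$ with*
$$\varphi(x+c)-\varphi(x)\to\kappa c\qquad\text{as }x\to\infty,\text{ for all }c. \tag{5.7}$$

We first show that for $0\ne z\in\operatorname{supp}\nu_A$ and $R>|z|$,
$$m(y+R)>m(y)\qquad\text{for all }y>0. \tag{5.8}$$
By (P4), $F(s,y)<F(s,y+R)$ whenever $F(s,y)>0$. If $m(y+R)=m(y)$, then (5.4) shows that $T$ is constant on each interval $(F(s,y),F(s,y+R))$. Let $s$ increase from $0$ until $F(s,y)$ first vanishes, or to $\infty$ if it never does. The endpoints move continuously, and $F(s,y)$ goes from $1$ to $0$ by (P3). So these open intervals cover $(0,1)$, and $T$ is constant. This contradiction proves (5.8).

(i) Suppose that $\ell$ takes at least two positive values. By (5.5) and Proposition 2.5, $\kappa=\lim\varphi(x)/x$ exists and is finite, and $m=c-\kappa\log\ell$ on $\{\ell>0\}$. We can choose $z$, $R$ and $y$ in (5.8) with $\ell(y+R)>0$, so $\kappa>0$. The observation after (5.5) then shows that $\ell>0$ everywhere.

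Suppose that $\inf_y(m(y+R)-m(y))>0$. Then $m(\infty)=\infty$, so $q=0$. By (5.4), the interquartile range of $|A_s|$ is bounded in $s$, contrary to (P3). So the infimum is zero. By (5.8) and (5.5), $\varphi$ has increments with arbitrarily small $a>0$. Proposition 2.5 gives (5.7).

(ii) Otherwise $q=0$ and, after rescaling, $\nu_A$ is carried by $\{-1,1\}$. We show that this is impossible. By Step 3 and Proposition 2.3, $A$ is compound Poisson. Hence $1-F(s,j+\frac12)\asymp s^{j+1}$ as $s\to0$, for $j=0,1,\dots$.

The argument for (5.5) now shows that $(\log(j+1),\,m(j+\frac12)-m(\frac12))$ is an increment of $x\mapsto\varphi(e^x)$. By Proposition 2.5, there is $\kappa\ge0$ with
$$\varphi(x)/\log x\to\kappa\qquad\text{and}\qquad m(y)=\kappa\log y+c+o(1)\quad\text{as }x,y\to\infty .$$
Let $s\to\infty$ in (2.2). If $\mathbb EA_1\ne0$, the law of large numbers makes $V$ degenerate. If $\mathbb EA_1=0$, the central limit theorem gives $V\overset d=\kappa\log|N|+c'$, so $\kappa>0$. But then (5.6) gives $\varphi(x)/\log x\to\kappa/2$, a contradiction.

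*Step 5: if some element of $\mathcal L$ has $\nu_A\ne0$, then (T1) or (T2) holds.*

By (5.7), $\mathbb Ee^{\theta V}$ is finite for some $\theta>0$ but not for all. So $V$ is neither stable nor of the type of $\log|N|$. By Steps 1 and 3, every element of $\mathcal L$ has $\ell\not\equiv0$.

Let $t_n\to0$ and $s_n\to s\in(0,\infty)$. Let $d_n\to0$ bound the Lévy distances between the two sides of (5.1) at the times $t_n$ and $s_nt_n$. Choose $\varepsilon_n\to0$ with $d_n+t_n=o(\varepsilon_n)$, and then $r_n\to0$ with $t_nh(r_n)=\varepsilon_n$. Along a subsequence, $Z^{(r_n)}\Rightarrow(A,q)$. Pick a continuity point $y$ of $\ell$ with $\ell(y)>0$. By (P2),
$$\mathbb P(|X_{t_n}|>r_ny)\sim\varepsilon_n\ell(y),\qquad\mathbb P(|X_{s_nt_n}|>r_ny)\sim s\varepsilon_n\ell(y).$$
Put $x_n=-\log(\varepsilon_n\ell(y))$. Since $d_n=o(\varepsilon_n)$, these relations and (5.7) give
$$M(r_ny)-b(t_n)=\varphi(x_n)+o(1),\qquad M(r_ny)-b(s_nt_n)=\varphi(x_n-\log s)+o(1).$$
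Subtracting, we conclude that $b(st)-b(t)\to\kappa\log s$ as $t\to0$, locally uniformly in $s$.

Interpolate $e^{b(t)/\kappa}$ linearly between the points $t=2^{-j}$, $j$ large. This gives an increasing homeomorphism $g$ of $(0,\infty)$ that is regularly varying at zero with index $1$ and satisfies $g(t)\sim e^{b(t)/\kappa}$. Put $L=1/g^{-1}(e^{M/\kappa})$. Since $b(t)\to-\infty$, we have $M(0+)=-\infty$ and $L(0+)=\infty$. Now (5.1) becomes $tL(|X_t|)\xrightarrow de^{-V/\kappa}$. Theorem 3.1 yields (T1) or (T2).

*Step 6: the remaining case.* Suppose that $\nu_A=0$ for all elements of $\mathcal L$. By Step 3 and Proposition 2.3, the only possible elements are the two drifts, $(B,0)$, and $(0,1)$. Being connected, $\mathcal L$ is a single point. A drift gives (T3) by Step 1. The point $(B,0)$ gives (T2) with $S=N$ by Step 3.

If $\mathcal L=\{(0,1)\}$, then $\bar\nu(ry)\sim h(r)$ for all $y>0$. So $\bar\nu$ is unbounded and slowly varying, and $X$ is driftless by Proposition 2.1(d). Let $\varrho$ be nonincreasing with $\bar\nu(\varrho(x))\sim x$ as $x\to\infty$. By (3.5) and (5.2),
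$$M(\varrho(u/t))-b(t)\to T(e^{-u})$$
for all $u>0$ outside a countable set. Proposition 2.5, applied to $-M(\varrho(e^x))$, gives $T(e^{-u})=c-\kappa\log u$. Thus $V\overset d=c-\kappa\log\mathbf e$, and (T1) holds. ∎

In (T3) necessarily $\alpha\le1$, because $c_t/r_t$ is regularly varying at zero with index $1-1/\alpha$. An example is $X_t=t+S_t$, where $(S_t)$ is strictly stable with index $\alpha<1$. One can then take $M(y)=-y^{1-1/\alpha}$.

## References

[1] Bar-Lev, S.K. and Enis, P. (1987). Existence of moments and an asymptotic result based on a mixture of exponential distributions. *Statist. Probab. Lett.* **5** 273–277.

[2] Bar-Lev, S.K. and Letac, G. (2010). The limiting behavior of some infinitely divisible exponential dispersion models. *Statist. Probab. Lett.* **80** 1870–1874.

[3] Bar-Lev, S.K., Löpker, A. and Stadje, W. (2012). On the small-time behavior of subordinators. *Bernoulli* **18** 823–835.

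[4] Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). *Regular Variation*. Cambridge Univ. Press.

[5] Buchmann, B., Fan, Y. and Maller, R.A. (2016). Distributional representations and dominance of a Lévy process over its maximal jump processes. *Bernoulli* **22** 2325–2371.

[6] Darling, D.A. (1952). The influence of the maximum term in the addition of independent random variables. *Trans. Amer. Math. Soc.* **73** 95–107.

[7] Darling, D.A. and Kac, M. (1957). On occupation times for Markoff processes. *Trans. Amer. Math. Soc.* **84** 444–458.

[8] Ivanovs, J. (2018). Zooming in on a Lévy process at its supremum. *Ann. Appl. Probab.* **28** 912–940.

[9] Kasahara, Y. (1986). A limit theorem for sums of i.i.d. random variables with slowly varying tail probability. *J. Math. Kyoto Univ.* **26** 437–443.

[10] Kella, O. and Löpker, A. (2013). Weak convergence of subordinators to extremal processes. *Stochastic Process. Appl.* **123** 3122–3131.

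[11] Maller, R. and Mason, D.M. (2008). Convergence in distribution of Lévy processes at small times with self-normalization. *Acta Sci. Math. (Szeged)* **74** 315–347.

[12] Maller, R. and Schindler, T. (2019). Small time convergence of subordinators with regularly or slowly varying canonical measure. *Stochastic Process. Appl.* **129**; arXiv:1806.09763.

[13] Petrov, V.V. (1975). *Sums of Independent Random Variables*. Springer.

[14] Pruitt, W.E. (1981). The growth of random walks and Lévy processes. *Ann. Probab.* **9** 948–956.

[15] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.

[16] Stone, C. (1966). Ratio limit theorems for random walks on groups. *Trans. Amer. Math. Soc.* **125** 86–100.

[17] Watanabe, S. (1980). A limit theorem for sums of i.i.d. random variables with slowly varying tail probability. In *Multivariate Analysis V* 249–261. North-Holland.
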